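# Exact asymptotic risk of conjugate gradients in statistical inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugate gradient (CG) method with early stopping is known to attain minimax rates in statistical inverse problems. Because it depends nonlinearly on the data, its error has been known only up to constant factors. We determine the error to first order. Uniformly over Sobolev balls, in finite or infinite dimension, CG is asymptotically equivalent to a linear estimator, and its reconstruction error equals a deterministic sum of squared bias and variance. This gives the exact minimax constant of the best iterate, which is strictly larger than Pinsker's constant.

For regular signals the limiting filter solves a least squares problem over band-limited functions. We obtain the exact prediction and reconstruction errors along the path and at the discrepancy principle. For power-law singular values we also obtain the exact number of iterations. The proofs rest on a stability theorem for the CG path that does not involve the number of iterations.

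## 1 Introduction

Stopping the CG iteration early is a standard way to regularise large inverse problems. Its order optimality for deterministic noise is due to Nemirovskii [15], see also [7, 8]. White noise was studied by Blanchard and Mathé [2] and by Hucker and Reiß [9], who proved minimax rates for an oracle iterate and, in a range of dimensions, for a discrepancy principle. Hucker, Reiß and Stark [10] bounded the prediction risk of CG by a multiple of the risk of gradient flow.

All these results hold up to constants. For a linear method much more is available: the risk is an explicit sum of squared bias and variance, and it can be compared with the exact minimax bound of Pinsker [17], see [4]. For CG, the filter is a polynomial that depends on the noise and whose degree diverges as the noise level decreases. So far it has not been known which filter CG actually applies, whether it is asymptotically efficient, or how much the discrepancy principle loses. Deterministic limits for CG and related Krylov estimators are known for random matrices in the proportional regime [14, 16]. Sharp rates under power-law spectra are known without noise [19]. Neither covers the present situation.

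We regard the CG path as a function of the spectral measure of the data and show that this function is continuous. A law of large numbers for the spectral measure then removes the nonlinearity. The contributions are as follows.

- CG is asymptotically linear. Its reconstruction error has an exact bias–variance formula, uniformly over the signal class.
- The best CG iterate has an exact minimax constant, and this constant exceeds Pinsker's.
- For regular signals we identify the limit filter and find the exact errors of the path, of its best iterate and of the discrepancy principle.
- For power-law singular values we find the exact error of the $k$-th iterate, and hence the number of iterations with its constant.

The interpolation between iterates and the time scale $|r_t'(0)|$ are taken from [9]. The stability theorem is a version of the continuity of Krein's correspondence between strings and spectral measures [5, 11, 12]. That continuity has been used for scaling limits of orthogonal polynomials in [6]. We prove the version we need by de Branges's ordering argument [3]. The iteration count uses the constrained equilibrium measures of Rakhmanov [18], in the form developed for Krylov methods in [1, 13].

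Our results are limit theorems without a rate, and they assume exact arithmetic. Section 2 fixes the setting and Section 3 states the results. Sections 4 and 5 treat the CG path deterministically. The reconstruction error is analysed in Section 6, the limit filter and early stopping in Section 7, and the number of iterations in Section 8. Section 9 gives an example in closed form. Two technical proofs are in Section 10.

## 2 The setting

We write the model $Y=Af+\xi$ in singular coordinates, which the algorithm itself does not use:
$$Y_i=g_i+\xi_i=\lambda_if_i+\delta Z_i,\qquad 1\le i\le D\le\infty .$$
Throughout we assume, with fixed $p>1/2$ and $0<c_A\le C_A<\infty$,
$$c_Ai^{-p}\le\lambda_i\le C_Ai^{-p}. \tag{PSD}$$
The $Z_i$ are i.i.d. with mean zero, variance one, finite fourth moment and a bounded density.

The $k$-th CG iterate for the normal equation has coordinates $\hat f_{k,i}=\lambda_i^{-1}(1-r_k(\lambda_i^2))Y_i$. The residual polynomial $r_k$ minimises $\sum_i(r(\lambda_i^2)^2-1)Y_i^2$ over polynomials of degree at most $k$ with $r(0)=1$. Since $p>1/2$, this makes sense for $D=\infty$ as well. As in [9], for $t=k+\theta$ with $0<\theta\le1$ we set $r_t=(1-\theta)r_k+\theta r_{k+1}$ and define $\hat f_t$ accordingly.

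The *intrinsic time* $\rho_t=|r_t'(0)|$ is continuous and strictly increasing in $t$. We write $r_{[\rho]}$ and $\hat f_{[\rho]}$ for the polynomial and the estimator at intrinsic time $\rho$. For $D<\infty$, the discrepancy principle is
$$\tau=\inf\{t: \|Y-A\hat f_t\|^2\le\kappa\}.$$

Fix $\mu,R>0$. The Sobolev ball $\|f\|_\mu^2=\sum_i\lambda_i^{-4\mu}f_i^2\le R^2$ is contained in
$$\mathcal F=\Big\{f:\ \sum_{\lambda_i^2\le x}f_i^2\le R^2x^{2\mu}\text{ for all }x>0\Big\}.$$
The effective dimension and the minimax rate for the reconstruction error are
$$m=(R^2\delta^{-2})^{1/(4\mu p+2p+1)},\qquad \mathcal R^*=\delta^2m^{2p+1}.$$
All limits are taken as $\delta\to0$ with $D/m\to\infty$.

With the rescaled eigenvalues $y_i=m^{2p}\lambda_i^2$, define
$$\gamma_\delta=\sum_i\frac{g_i^2}{\delta^2m}\,\delta_{y_i},\quad \eta_\delta=\sum_i\frac{1}{m}\,\delta_{y_i},\quad \eta^Z_\delta=\sum_i\frac{Z_i^2}{m}\,\delta_{y_i},\quad \nu_\delta=\sum_i\frac{Y_i^2}{\delta^2m}\,\delta_{y_i},$$
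where $\delta_y$ is the Dirac measure. For $f\in\mathcal F$ we have, with $K=1$,
$$\int_{(0,y]}u^{-1}\,d\gamma_\delta(u)\le Ky^{2\mu},\qquad \eta_\delta([y,\infty))\le Cy^{-1/(2p)}. \tag{2.1}$$

Some results need a Weyl law, and some a regular signal. These conditions concern fixed sequences, of which the first $D$ terms are used:
$$\lambda_i\sim i^{-p}, \tag{W}$$
$$\sum_{i>j}f_i^2\sim\frac{R^2}{4\mu p}\,j^{-4\mu p}. \tag{RS}$$
Under (W), $\eta_\delta$ converges to $\eta_p(dy)=\frac1{2p}y^{-1-1/(2p)}dy$. Under (W) and (RS), (2.1) holds with some $K$, and $\gamma_\delta$ converges to $\gamma_\mu(dy)=\frac1{2p}y^{2\mu}dy$.

The letters $c,C$ denote positive constants that may change from line to line. $\mathrm{Pol}_{k,0}$ is the space of polynomials of degree at most $k$ that vanish at zero.

## 3 Overview of main results

Let $\bar r_{[\rho]}$ be the residual polynomials that CG produces for the deterministic vector $\bar Y_i=(g_i^2+\delta^2)^{1/2}$. The linear estimator $\bar f_{[\rho],i}=\lambda_i^{-1}(1-\bar r_{[\rho]}(\lambda_i^2))Y_i$ has risk
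$$\bar{\mathcal R}_f(\rho)=\sum_i\bar r_{[\rho]}(\lambda_i^2)^2f_i^2+\delta^2\sum_i\lambda_i^{-2}\big(1-\bar r_{[\rho]}(\lambda_i^2)\big)^2 .$$

**Theorem 3.1 (asymptotic linearity).** *Let $\mathcal I\subset(0,\infty)$ be compact. Uniformly over $f\in\mathcal F$ and over operators satisfying (PSD), the following three quantities are $o(\mathcal R^*)$:*
$$\sup_{\rho\in m^{2p}\mathcal I}\mathbb E\|\hat f_{[\rho]}-\bar f_{[\rho]}\|^2,\qquad \mathbb E\sup_{\rho\in m^{2p}\mathcal I}\Big|\|\hat f_{[\rho]}-f\|^2-\bar{\mathcal R}_f(\rho)\Big|,\qquad \mathbb E\Big|\inf_t\|\hat f_t-f\|^2-\inf_\rho\bar{\mathcal R}_f(\rho)\Big|.$$

The last statement concerns the entire path. The first-order error thus depends on the noise only through its variance.

Theorem 5.2 attaches to a limit measure $\nu=\gamma+\eta$ a path of entire functions $r^\nu_{[\rho]}$. It is the limit, as $n\to\infty$, of the CG path for $\nu$ restricted to $(0,n]$. Put
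$$\mathcal R_{\gamma,\eta}(\rho)=\int\frac{r(y)^2}{y}\,d\gamma+\int\frac{(1-r(y))^2}{y}\,d\eta,\qquad r=r^{\gamma+\eta}_{[\rho]}.$$

For Gaussian noise and under (W), Pinsker's theorem [4, 17] states that the minimax risk over $\|f\|_\mu\le R$ is asymptotic to $P_{\mu,p}\mathcal R^*$. Here
$$P_{\mu,p}=\int\frac{h}{1+h}\,\frac{d\eta_p}{y},\qquad h(y)=\big((y/y_0)^\mu-1\big)_+,$$
and $y_0$ is determined by $\int h\,y^{-2\mu-1}d\eta_p=1$.

**Theorem 3.2 (minimax constant of CG).** *Under (W),*
$$\frac1{\mathcal R^*}\sup_{\|f\|_\mu\le R}\mathbb E\inf_t\|\hat f_t-f\|^2\ \longrightarrow\ C_{\mu,p}:=\sup_\gamma\ \inf_{\rho>0}\mathcal R_{\gamma,\eta_p}(\rho),$$
*where $\gamma$ ranges over the measures on $(0,\infty)$ with $\int y^{-2\mu-1}d\gamma\le1$. Moreover $P_{\mu,p}<C_{\mu,p}<\infty$.*

Hence no stopping rule makes CG asymptotically minimax with the sharp constant, even if the rule knows $f$.

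For regular signals the path has a direct description. Let $\mathcal E_\sigma$ be the space of real entire functions $F\in L^2(\gamma_\mu)$ for which $\omega\mapsto F(\omega^2)$ has exponential type at most $\sigma$. Let $F_\sigma$ minimise
$$J(F)=\int F^2\,d\gamma_\mu+\int(F^2-1)\,d\eta_p\qquad\text{over }F\in\mathcal E_\sigma\text{ with }F(0)=1.$$
Set $\rho(\sigma)=-F_\sigma'(0)$ and
$$\mathcal R^{\rm pred}(\sigma)=\int F_\sigma^2\,d\gamma_\mu+\int(1-F_\sigma)^2d\eta_p,\qquad \mathcal R^{\rm rec}(\sigma)=\int\frac{F_\sigma^2}{y}\,d\gamma_\mu+\int\frac{(1-F_\sigma)^2}{y}\,d\eta_p.$$

**Theorem 3.3 (limit filter and early stopping).** *Assume (W) and (RS). Then $F_\sigma$ exists and is unique, and $\sigma\mapsto\rho(\sigma)$ is an increasing bijection of $(0,\infty)$. The following limits hold in probability.*

*(a) At the index $t$ with $\rho_t=m^{2p}\rho(\sigma)$, locally uniformly in $\sigma$ and $y$, we have $r_t(m^{-2p}y)\to F_\sigma(y)$ and*
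$$\frac{\|A(\hat f_t-f)\|^2}{\delta^2m}\to\mathcal R^{\rm pred}(\sigma),\qquad \frac{\|\hat f_t-f\|^2}{\delta^2m^{2p+1}}\to\mathcal R^{\rm rec}(\sigma). \tag{3.1}$$

*(b) The infima over $t$ of the left-hand sides of (3.1) converge to the infima over $\sigma$ of the right-hand sides.*

*(c) If $D/m^2\to0$ and $\kappa=\delta^2D+o(\delta^2m)$, then (3.1) holds for $t=\tau$ and $\sigma=\sigma^\circ$, where $\sigma^\circ$ is the unique solution of $J(F_\sigma)=0$.*

Finally we convert the bandwidth $\sigma$ into a number of iterations. With the beta function $B$, put
$$\beta_p=\Big(\frac{\pi}{B(\frac{p+1}{2p},\frac12)}\Big)^{p},\qquad c_p=\frac{2}{(p+1)\beta_p}.$$

**Theorem 3.4 (the $k$-th iterate).** *Assume $\lambda_i=i^{-p}$ and (RS). If $k=k(\delta)$ satisfies $c_pk^{p+1}/m^p\to\sigma\in(0,\infty)$, then (3.1) holds for $t=k$. Under the conditions of Theorem 3.3(c),*
$$\tau\,m^{-p/(p+1)}\to(\sigma^\circ/c_p)^{1/(p+1)}\quad\text{in probability.}$$

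For comparison, the iteration bound in [9, Section 6] is of order $m^{2p/(2p+1)}$. The exact prediction error is obtained only for regular signals, and $C_{\mu,p}$ is given by a variational formula, not in closed form.

## 4 Conjugate gradients for a spectral measure

Let $\nu\ne0$ be a measure on $(0,\infty)$ with bounded support and $\int y\,d\nu<\infty$. Let $d\le\infty$ be the number of its support points. For $k\le d$, let $r_k$ be the $k$-th orthogonal polynomial for $y\,d\nu$, normalised by $r_k(0)=1$. Equivalently, $\int r_ks\,d\nu=0$ for all $s\in\mathrm{Pol}_{k,0}$.

We interpolate as before and write $r^\nu_{[\rho]}$ for the polynomial at intrinsic time $\rho$. The rescaled CG polynomials are then
$$r_{[m^{2p}\rho]}(m^{-2p}y)=r^{\nu_\delta}_{[\rho]}(y),\qquad \bar r_{[m^{2p}\rho]}(m^{-2p}y)=r^{\gamma_\delta+\eta_\delta}_{[\rho]}(y).$$
The path reaches every intrinsic time if $d=\infty$. Otherwise it reaches at least $1/\min\operatorname{supp}\nu$.

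For $r=r_t$, define the *defect* and the *level* by
$$\Delta=\int r(1-r)\,d\nu,\qquad L=\int(r-e^{-y})\,d\nu=\Delta+\int(r^2-e^{-y})\,d\nu .$$
The term $e^{-y}$ only serves to make the integral finite at zero.

**Lemma 4.1.** *Let $t=k+\theta\le d$ with $0<\theta\le1$, and write $r=r_t$, $\rho=\rho_t$.*

*(a) The zeros of $r$ are positive, and $|r(z)|\le r(-|z|)\le e^{\rho|z|}$. The first zero satisfies $y_1\ge1/\rho$, and $(1-\rho y)_+\le r(y)\le e^{-\rho y}$ on $[0,y_1]$. For $t'\le t$ and $u\ge0$ we have $r_{t'}(-u)\le r_t(-u)$ and*
$$|r_t(z)-r_{t'}(z)|\le(\rho_t-\rho_{t'})\,|z|\,e^{\rho_t|z|}. \tag{4.1}$$

*(b) The polynomial $r$ is orthogonal to $\mathrm{Pol}_{k,0}$ in $L^2(\nu)$, we have $\Delta\ge0$, and for $z\notin[0,\infty)$*
$$\Delta+\int\frac{y\,r(y)^2}{y-z}\,d\nu=r(z)\int\frac{y\,r(y)}{y-z}\,d\nu. \tag{4.2}$$

*(c) The following bounds hold:*
$$\Delta+\int_{y>1/\rho}r^2\,d\nu\le2\rho\int ye^{-\rho y}\,d\nu, \tag{4.3}$$
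$$\int\big((1-\rho y)_+^2-e^{-y}\big)\,d\nu\le L\le\int(e^{-\rho y}-e^{-y})\,d\nu. \tag{4.4}$$

Parts (a) and (c) are variants of results in [9, Section 4] and [15]. A short proof is given in Section 10.

## 5 Stability of the iteration path

**Definition 5.1.** For measures on $(0,\infty)$ we write $\nu_n\to\nu$ if both of the following hold:

- $\sup_n\int y(1+y)^{-N}d\nu_n<\infty$ for some integer $N\ge1$;
- $\int\phi\,y\,d\nu_n\to\int\phi\,y\,d\nu$ for every continuous $\phi$ with compact support in $[0,\infty)$.

In this section $\nu$ gives positive mass to every interval $(0,\varepsilon)$, and each $\nu_n$ has bounded support. Any given intrinsic time is then reached for large $n$.

**Theorem 5.2.** *There are entire functions $r^\nu_{[\rho]}$, depending only on $\nu$ and $\rho$, such that $\nu_n\to\nu$ implies $r^{\nu_n}_{[\rho]}(z)\to r^\nu_{[\rho]}(z)$ locally uniformly in $(\rho,z)\in(0,\infty)\times\mathbb C$.*

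The degrees of these polynomials are not controlled, and the moments of $\nu_n$ may diverge. We first describe the possible limits.

**Lemma 5.3.** *Let $\nu_n\to\nu$ and $\rho_n\to\rho\in(0,\infty)$. Along a subsequence, $r^{(n)}=r^{\nu_n}_{[\rho_n]}$ converges locally uniformly to an entire function $r$ with $\int_{y\ge1}r^2d\nu<\infty$, and there is $\Delta\ge0$ with the following properties.*

*(a) The left-hand side of (4.2) for $r^{(n)}$ converges to*
$$S(z)=\Delta+\int\frac{y\,r(y)^2}{y-z}\,d\nu,$$
*and the levels converge to $L=\Delta+\int(r^2-e^{-y})\,d\nu$.*

*(b) The functions $Q_n(z)=\int\frac{y\,r^{(n)}(y)}{y-z}d\nu_n$ converge off $[0,\infty)$ to a function $Q$ with $S=rQ$. For $M=N+1$ and a polynomial $\Pi$ of degree less than $M$,*
$$Q(z)=\Pi(z)+\int\frac{y\,r(y)}{y-z}\,\frac{(1+z)^M}{(1+y)^M}\,d\nu. \tag{5.1}$$

*(c) The function $\omega\mapsto r(\omega^2)$ has finite exponential type $\sigma$. We have $u^{-1}\log r(-u^2)\to\sigma$ and $u^{-1}\log Q(-u^2)\to-\sigma$ as $u\to\infty$, and*
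$$|Q(\omega^2)|\le C|\omega|^{2M}e^{-\sigma\operatorname{Im}\omega},\qquad\operatorname{Im}\omega\ge1. \tag{5.2}$$

We call $(r,\Delta)$ a *limit point* with level $L$.

*Proof.* Lemma 4.1(a) and Montel's theorem give a convergent subsequence. By (4.3), the defects $\Delta^{(n)}$ and the integrals $\int_{y\ge1}(r^{(n)})^2d\nu_n$ are bounded.

(a) Pass to a subsequence along which $\Delta^{(n)}+\int\frac y{1+y}(r^{(n)})^2d\nu_n$ converges. By Fatou's lemma its limit can be written as $\Delta+\int\frac y{1+y}r^2d\nu$ with $\Delta\ge0$. The quantities in (a) differ from this one by integrals whose parts over $y>T$ are $O(1/T)$, uniformly in $n$. They therefore converge as claimed.

(b) Formula (5.1) holds for $Q_n$, $r^{(n)}$ and $\nu_n$ with a polynomial $\Pi_n$ of degree less than $M$. The integral term converges, because the Cauchy–Schwarz inequality makes its tails uniformly small. The same inequality gives $\int y|r|(1+y)^{-M}d\nu<\infty$. On the negative axis $r\ge1$, so $Q_n$ converges there by (4.2) and (a). Hence $\Pi_n$ converges.

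(c) If $\operatorname{Im}\omega\ge1$, then $|y-\omega^2|\ge1$ for all $y\ge0$. So (5.1) gives $|Q(\omega^2)|<C|\omega|^{2M}$. The function $S$ has no zeros off $[0,\infty)$, since $S(z)>0$ for $z<0$ and $\operatorname{Im}S(z)\ne0$ for non-real $z$. Thus
$$v(\omega)=\log\big(C|\omega|^{2M}/|Q(\omega^2)|\big)$$
is positive and harmonic on $\operatorname{Im}\omega>1$. By the Herglotz representation, $v(iu)/u\to\sigma\in[0,\infty)$ and $v(\omega)\ge\sigma(\operatorname{Im}\omega-1)$. This gives (5.2) and the limit for $Q$. Since $cu^{-2}\le S(-u^2)\le C$ for $u\ge1$, the limit for $r$ follows. As $|r(z)|\le r(-|z|)$, the type equals $\sigma$. ∎

For uniqueness we use the following result of de Branges [3, Section 35, Lemma 8]. *If two entire functions $P_1,P_2$ of exponential type zero satisfy $\min(|P_1(z)|,|P_2(z)|)\le C/|\operatorname{Im}z|$ for all non-real $z$, then one of them vanishes identically.*

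**Lemma 5.4.** *Let $(r,\Delta)$ and $(\tilde r,\tilde\Delta)$ be limit points for the same $\nu$, possibly from different sequences. If their levels agree, then $r=\tilde r$.*

*Proof.* Define
$$I(z)=\int\frac{y\,r(y)\tilde r(y)}{y-z}\,d\nu,\qquad P=I-\tilde rQ,\qquad \tilde P=I-r\tilde Q .$$
By (5.1),
$$P(z)=-\tilde r(z)\Pi(z)+\int\frac{\tilde r(y)-\tilde r(z)(1+z)^M(1+y)^{-M}}{y-z}\,y\,r(y)\,d\nu .$$
The quotient is entire in $z$. For $y\le2|z|+2$ we bound it by the maximum principle on the circle of radius $2|z|+3$. For larger $y$ we use $y/|y-z|\le2$. Together with Lemma 5.3(c), this shows that $P$ is entire and $|P(z)|\le\exp(C(1+|z|)^{1/2})$. The same holds for $\tilde P$.

From $S=rQ$ and $\tilde S=\tilde r\tilde Q$ we get
$$(I-P)(I-\tilde P)=S\tilde S. \tag{5.3}$$
Each of $|I|,|S|,|\tilde S|$ is at most $C(1+|z|)/|\operatorname{Im}z|$. By (5.3), $\min(|P|,|\tilde P|)$ obeys a bound of the same form. De Branges's lemma therefore applies to $(P(z)-P(0))/z$ and $(\tilde P(z)-\tilde P(0))/z$. By symmetry we may assume that $P$ is constant.

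Next we compute the values at zero. On the negative axis, $P=(I-S)+S(1-\tilde r/r)$. As $u\downarrow0$, we have $uS(-u)\to0$ and $1-\tilde r(-u)/r(-u)=O(u)$. Hence
$$P(0)=\int r(\tilde r-r)\,d\nu-\Delta,\qquad \tilde P(0)=\int\tilde r(r-\tilde r)\,d\nu-\tilde\Delta .$$
The difference of these numbers is $\tilde L-L=0$. Their sum gives
$$\int(r-\tilde r)^2\,d\nu=-2P(0)-\Delta-\tilde\Delta. \tag{5.4}$$

If $P=0$, the right-hand side is at most zero. Suppose that $P\neq0$. Along both halves of the imaginary axis, $I\to0$, $S\to\Delta$ and $\tilde S\to\tilde\Delta$. By (5.3), $\tilde P\to\Delta\tilde\Delta/P$ there. An entire function of type zero that is bounded on a line is constant. Thus $\tilde P=\tilde P(0)=P$, and $P^2=\Delta\tilde\Delta$. Again the right-hand side of (5.4) is at most zero.

So $r=\tilde r$ on the support of $\nu$. The support accumulates at zero, and the identity theorem finishes the proof. ∎

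*Proof of Theorem 5.2.* By (4.1), it suffices to show that two limit points $r,\tilde r$ with the same intrinsic time $\rho$ coincide. In view of Lemma 5.4, assume that their levels satisfy $L>\tilde L$.

By (4.4), $L\le\int(e^{-\rho y}-e^{-y})d\nu<\int(1-e^{-y})d\nu$. The lower bound in (4.4) then provides $\rho_0\in(0,\rho)$ at which the levels of the second sequence eventually exceed $L$. Levels are continuous in time. So the second sequence has level exactly $L$ at times $\rho_n'$ between $\rho_0$ and the times that produce $\tilde r$.

A limit point along these times equals $r$, by Lemma 5.4. Comparing derivatives at zero shows that $\rho_n'\to\rho$ along the corresponding subsequence. By (4.1), this limit point also equals $\tilde r$. ∎

**Remark 5.5.** By Lemma 5.3(c), every limit filter has finite exponential type in $\omega=\sqrt y$. In particular, it is never the gradient flow filter $e^{-\rho\omega^2}$.

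## 6 Analysis of the reconstruction error

Take any sequence $\delta_n\to0$, with operators satisfying (PSD) and signals satisfying (2.1). Index the measures of Section 2 by $n$.

By (2.1) and $p>1/2$, the masses $\int_{(0,\varepsilon]}y\,d(\gamma_n+\eta_n)$ tend to zero with $\varepsilon$, uniformly in $n$. The growth condition of Definition 5.1 holds with $N\ge2\mu+3$. Helly's theorem therefore gives a subsequence with $\gamma_n\to\gamma$ and $\eta_n\to\eta$. By (PSD) and $D/m\to\infty$, $\eta$ gives positive mass to every interval $(0,\varepsilon)$. Put $\nu=\gamma+\eta$.

We have $\mathbb E\nu_n=\gamma_n+\eta_n$ and $\mathbb E\eta_n^Z=\eta_n$. By independence,
$$\operatorname{Var}\int\phi\,d\nu_n\le\frac Cm\int\phi^2\,d(\gamma_n+\eta_n),\qquad \operatorname{Var}\int\phi\,d\eta_n^Z\le\frac Cm\int\phi^2\,d\eta_n. \tag{6.1}$$
Apply this to a countable dense family of test functions and to the weights $y(1+y)^{-N}$ and $y/(1+y)$. Along a further subsequence, almost surely,
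$$\nu_n\to\nu,\qquad \eta_n^Z\to\eta,\qquad \int\frac y{1+y}\,d\eta_n^Z\to\int\frac y{1+y}\,d\eta. \tag{6.2}$$
It suffices to prove our limit theorems along such subsequences.

Let $\ell_n(\rho)=\|\hat f_{[m^{2p}\rho]}-f\|^2/\mathcal R^*$ and $\bar\ell_n(\rho)=\bar{\mathcal R}_f(m^{2p}\rho)/\mathcal R^*$.

**Proposition 6.1.** *Along a subsequence satisfying (6.2), almost surely, $\ell_n$ and $\bar\ell_n$ converge to $\mathcal R_{\gamma,\eta}$ locally uniformly on $(0,\infty)$. Their infima over the whole path converge to $\inf_{\rho>0}\mathcal R_{\gamma,\eta}(\rho)$. For compact $\mathcal I\subset(0,\infty)$, the second moments of $\sup_{\mathcal I}\ell_n$ are bounded.*

*Proof. Bounded times.* With $r=r^{\nu_n}_{[\rho]}$,
$$\ell_n(\rho)=\frac1{\delta^2m}\sum_iy_i^{-1}\big(\xi_i-r(y_i)Y_i\big)^2 .$$
Let $\varepsilon\le1/\rho\le T$. By Lemma 4.1(a), (2.1) and (4.3), the terms with $y_i\le\varepsilon$ and those with $y_i>T$ contribute at most
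$$2K\varepsilon^{2\mu}+2\rho^2\int_{(0,\varepsilon]}y\,d\eta_n^Z\qquad\text{and}\qquad \frac2T\Big(\eta_n^Z((T,\infty))+2\rho\int ye^{-\rho y}d\nu_n\Big), \tag{6.3}$$
respectively. For large $n$, both are small when $\varepsilon$ is small and $T$ is large, uniformly in $\rho\in\mathcal I$. Taking $\varepsilon=T=1/\rho$ and using (6.1) gives the moment bound.

For the remaining terms we use the identity
$$(\xi_i-rY_i)^2=r\,g_i^2+(1-r)\,\xi_i^2-r(1-r)\,Y_i^2 .$$
It expresses their contribution through integrals against $\gamma_n$, $\eta_n^Z$ and $\nu_n$ over $(\varepsilon,T]$. Choose $\varepsilon$ and $T$ not to be atoms of $\nu$. By Theorem 5.2 and (6.2), this contribution converges to the corresponding part of $\mathcal R_{\gamma,\eta}(\rho)$. This proves the locally uniform convergence of $\ell_n$.

*Small times.* If $\rho_n\to0$, the filters tend to $1$ locally uniformly by (4.1). Hence $\liminf\ell_n(\rho_n)\ge\int y^{-1}d\gamma$. On the other hand, Lemma 4.1(a) and (4.3) pass to the limit. With (2.1) they give
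$$\mathcal R_{\gamma,\eta}(\rho)\le\int y^{-1}d\gamma+C\rho^{1+1/(2p)}+4\int(\rho y)^2e^{-\rho y}\,y^{-1}d\gamma .$$
If $\int y^{-1}d\gamma<\infty$, the last term vanishes as $\rho\to0$ by dominated convergence. In either case $\inf\mathcal R_{\gamma,\eta}\le\int y^{-1}d\gamma$, so small times do not lower the infimum.

*Large times.* Let $\rho_n\to\infty$. Work in unscaled units, with $\rho=m^{2p}\rho_n$, $r=r_{[\rho]}$ and $j=\lceil(C_A^2\rho)^{1/(2p)}\rceil$. Then $j/m\to\infty$, and (2.1) gives $\sum_ie^{-\rho\lambda_i^2}g_i^2=o(\delta^2m)$. We claim that there are indices $l$ with $l/m\to\infty$ such that, eventually,
$$\sum_{i\ge l}\big(\xi_i-r(\lambda_i^2)Y_i\big)^2\ge c\,\delta^2l. \tag{6.4}$$

If $2j\le D$, then $c\le\rho\lambda_i^2\le1$ for $j\le i<2j$. Hence $0\le r(\lambda_i^2)\le e^{-c}$ for these $i$, and $\sum_{j\le i<2j}g_i^2=o(\delta^2m)$. The strong law of large numbers gives (6.4) with $l=j$.

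If $2j>D$, then $\rho\lambda_i^2\ge c$ for all $i$. By (4.4),
$$\|Y-A\hat f_{[\rho]}\|\le\Big(\sum_ie^{-\rho\lambda_i^2}Y_i^2\Big)^{1/2}\le\big(e^{-c/2}+o(1)\big)\delta\sqrt D .$$
The strong law and the triangle inequality give (6.4) with $l=\lceil\varepsilon D\rceil$, for a small fixed $\varepsilon$.

By (6.4) and (PSD), $\ell_n(\rho_n)\ge c(l/m)^{2p+1}\to\infty$. The convergence of the infima follows.

For $\bar\ell_n$, repeat the three steps with $\gamma_n+\eta_n$ in place of $\nu_n$ and with expected sums of squares. ∎

*Proof of Theorem 3.1.* If one of the assertions failed, it would fail along a subsequence satisfying (6.2). The second and third assertions hold along it by Proposition 6.1 and uniform integrability. For the infimum, note that $\inf\ell_n\le\ell_n(1)$.

For the first assertion, write $r$ and $\bar r$ for the two rescaled polynomials. Then
$$\|\hat f_{[m^{2p}\rho]}-\bar f_{[m^{2p}\rho]}\|^2/\mathcal R^*=\int(r-\bar r)^2y^{-1}d\nu_n .$$
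The part over $y>T$ has expectation at most $C/T$. This follows from (4.3) for $r$, and from (4.3) together with $\mathbb E\nu_n=\gamma_n+\eta_n$ for the deterministic $\bar r$. The remaining part is at most
$$\sup_{0<y\le T}\Big|\frac{r(y)-\bar r(y)}{y}\Big|^2\int_{(0,T]}y\,d\nu_n .$$
The supremum is bounded by (4.1), and it tends to zero by Theorem 5.2, uniformly in $\rho\in\mathcal I$. The integral is bounded in $L^2$. Let $n\to\infty$ and then $T\to\infty$. ∎

*Proof of Theorem 3.2.* The condition $\|f\|_\mu\le R$ is equivalent to $\int y^{-2\mu-1}d\gamma_\delta\le1$. It passes to limits by Fatou's lemma.

Conversely, let $\gamma$ satisfy this constraint. Move the mass of the finite measure $y^{-2\mu-1}d\gamma$ to the nearest points $y_i$. Under (W), these points become dense in $(0,\infty)$. We obtain signals in the ball with $\gamma_\delta\to\gamma$. Proposition 6.1 now gives the limit $C_{\mu,p}$, which is finite by (6.3).

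For the strict inequality, take $\gamma=h\,\eta_p$ with $h$ as in Section 3. Completing the square gives
$$\mathcal R_{\gamma,\eta_p}(\rho)=P_{\mu,p}+\int\Big(r-\frac1{1+h}\Big)^2(1+h)\,\frac{d\eta_p}{y}\ \ge\ P_{\mu,p}+\int_0^{y_0}(1-r)^2\,\frac{d\eta_p}{y}.$$
Since $1-r(y)\ge\rho y/2$ on $[0,1/\rho]$, the last integral is at least $c\min(\rho^2,\rho^{1+1/(2p)})$. As $\rho\to0$, Fatou's lemma gives
$$\liminf\mathcal R_{\gamma,\eta_p}(\rho)\ge\int h\,y^{-1}d\eta_p>P_{\mu,p}.$$
Hence $\inf_\rho\mathcal R_{\gamma,\eta_p}(\rho)>P_{\mu,p}$. ∎

## 7 The limit filter and early stopping

The orthogonality of the CG polynomials survives in the limit in the following form.

**Lemma 7.1.** *Let $r$ be a limit point of type $\sigma$. Let $G$ be entire and suppose that, for some $\sigma'<\sigma$ and all $j$,*
$$|G(\omega^2)|\le C_j(1+|\omega|)^{-j}e^{\sigma'|\operatorname{Im}\omega|}.$$
*Then $\int y\,G\,r\,d\nu=0$.*

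*Proof.* Let $\tilde G$ be $G$ multiplied by a polynomial, and let $y>0$ and $u\ge1$. The residue theorem and the symmetry $\omega\mapsto-\omega$ give
$$\frac1{\pi i}\int_{\operatorname{Im}\omega=u}\frac{\tilde G(\omega^2)\,\omega}{y-\omega^2}\,d\omega=\tilde G(y),\qquad \int_{\operatorname{Im}\omega=u}\tilde G(\omega^2)\,\omega\,d\omega=0 .$$
With (5.1) and Fubini's theorem,
$$\int y\,G\,r\,d\nu=\frac1{\pi i}\int_{\operatorname{Im}\omega=u}G(\omega^2)Q(\omega^2)\,\omega\,d\omega .$$
By (5.2), the right-hand side tends to zero as $u\to\infty$. ∎

**Proposition 7.2.** *Let $\nu=\gamma_\mu+\eta_p$.*

*(a) For each $\sigma>0$, the minimiser $F_\sigma$ exists, is unique and has type exactly $\sigma$.*

*(b) Every limit point has defect $\Delta=0$, and $r^\nu_{[\rho]}=F_{\sigma(\rho)}$ for an increasing bijection $\rho\mapsto\sigma(\rho)$ of $(0,\infty)$.*

*(c) The function $\sigma\mapsto J(F_\sigma)$ is continuous and strictly decreasing from $+\infty$ to $-\infty$.*

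*Proof.* For $U\in\mathcal E_\sigma$, the function $U(\omega^2)$ belongs to the Paley–Wiener space of bandwidth $\sigma$. Such functions keep a fixed fraction of their $L^2(\mathbb R)$-norm outside $[-1,1]$. So this norm is at most $C_\sigma\|U\|_{L^2(\gamma_\mu)}$. Consequently $\mathcal E_\sigma$ is a Hilbert space under the norm of $L^2(\gamma_\mu)$, with continuous point evaluations. On the subspace $V_\sigma=\{U\in\mathcal E_\sigma:U(0)=0\}$, Bernstein's inequality gives
$$|U(y)|\le C_\sigma\|U\|_{L^2(\gamma_\mu)}\min(y,1),\qquad y\ge0.$$

It follows that $J$ is a continuous, coercive and strictly convex quadratic functional on $\{F\in\mathcal E_\sigma:F(0)=1\}$. Its unique minimiser is characterised by
$$\int F_\sigma U\,d\nu=0\qquad\text{for all }U\in V_\sigma. \tag{7.1}$$
Let $\chi$ be the Fourier transform of a smooth even probability density supported in $(-1,1)$. If $F_\sigma$ had smaller type, then $U(y)=yF_\sigma(y)\chi(\varepsilon\sqrt y)^2$ would violate (7.1) for small $\varepsilon$. This proves (a).

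Let $(r,\Delta)$ be a limit point of type $\sigma$. Then $r\in\mathcal E_\sigma$. Moreover $\sigma>0$, because no nonzero function of type zero lies in $L^2(\mathbb R)$. For $U\in V_\sigma$, consider
$$U_\varepsilon(y)=U\big((1-\varepsilon)^2y\big)\,\chi\big(\varepsilon\sigma\sqrt y/2\big).$$
This function has the form $yG(y)$ with $G$ as in Lemma 7.1, so $\int rU_\varepsilon\,d\nu=0$. Since $\gamma_\mu$ has a power density, dilations are continuous in $L^2(\gamma_\mu)$, and $U_\varepsilon\to U$. Hence $r$ satisfies (7.1), that is, $r=F_\sigma$.

The function $r$ is non-constant and of order at most $1/2$, so it has a zero $y_1$. By Hurwitz's theorem, $y_1>0$. Let $z=y_1+i\varepsilon$ tend to $y_1$ in the identity $S=rQ$. Since $r(y_1)=0$, formula (5.1) shows that $Q(z)$ stays bounded. Therefore
$$\Delta+\int\frac{y\,r(y)^2}{y-y_1}\,d\nu=0 .$$
The integral vanishes by (7.1), because $y\,r(y)/(y-y_1)\in V_\sigma$. Thus $\Delta=0$.

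The type $\sigma(\rho)$ of $r^\nu_{[\rho]}$ is nondecreasing in $\rho$, by Lemma 4.1(a) and Lemma 5.3(c). It is injective, since it determines the filter. As $\Delta=0$, the levels at any times $\rho_n\to\rho$ converge to $J(F_{\sigma(\rho)})$ plus a fixed constant. So $J(F_{\sigma(\rho)})$ is continuous in $\rho$. By (4.4), it runs from $+\infty$ to $-\infty$.

By (a), $J(F_\sigma)$ is strictly decreasing in $\sigma$. Each of its values is attained by some $\sigma(\rho)$, so $\sigma(\cdot)$ is onto. This proves (b) and (c). ∎

*Proof of Theorem 3.3.* Work along a subsequence satisfying (6.2). The statements on the filter and on the reconstruction error in (a) and (b) follow from Theorem 5.2 and Propositions 6.1 and 7.2.

For the prediction error, let $\rho_n\to\rho$. Since $\Delta=0$, the definition of $\Delta$ in the proof of Lemma 5.3 shows that no mass escapes to infinity:
$$\lim_{T\to\infty}\limsup_n\int_{y>T}(r^{(n)})^2\,d\nu_n=0. \tag{7.2}$$
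Repeat the first step of Proposition 6.1 without the weights $y_i^{-1}$. The terms with $y_i>T$ now contribute at most
$$2\eta_n^Z((T,\infty))+2\int_{y>T}(r^{(n)})^2d\nu_n,$$
which is negligible by (6.2) and (7.2). This proves (a).

The normalised prediction error diverges if $\rho_n\to0$, because $\gamma_\mu$ has infinite mass. It also diverges if $\rho_n\to\infty$, by (6.4). This proves (b).

For (c), write $r=r^{\nu_n}_{[\rho]}$ and
$$\frac{\|Y-A\hat f_{[m^{2p}\rho]}\|^2-\|\xi\|^2}{\delta^2m}=\int(r^2-e^{-y})\,d\nu_n+\int e^{-y}\,d(\nu_n-\eta_n^Z)-\int(1-e^{-y})\,d\eta_n^Z .$$
The middle term has mean $\int e^{-y}d\gamma_n$ and variance $O(1/m)$. By (6.2) and (7.2), the right-hand side converges in probability to $J(F_{\sigma(\rho)})$. Moreover,
$$\|\xi\|^2-\kappa=O_P(\delta^2\sqrt D)+o(\delta^2m)=o_P(\delta^2m).$$
The residual norm decreases along the path [9, Lemma 4.3]. So Proposition 7.2(c) gives $\rho_\tau/m^{2p}\to\rho(\sigma^\circ)$ in probability. Now apply (a). ∎

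## 8 The number of iterations

Assume $\lambda_i=i^{-p}$ and (RS). In the variable $\omega=\sqrt y$, the *nodes* are $\omega_i=(m/i)^p$. We compare the CG polynomial with an explicit polynomial whose zeros are nodes.

Fix $\sigma_0>0$ and integers $l=l_n$ with $c_pl^{p+1}/m^p\to\sigma_0$. Put $\beta(x)=\beta_p(m/x)^p$. Define a measure $\Lambda$ of mass $l$ on $(0,\infty)$ as a mixture of arcsine laws, with density
$$\Lambda'(\omega)=\frac2\pi\int_0^l\frac{\mathbf 1(\beta(x)>\omega)}{\sqrt{\beta(x)^2-\omega^2}}\,dx .$$
A substitution and the choice of $\beta_p$ give
$$\Lambda'(\omega)\le\frac mp\,\omega^{-1-1/p},\qquad\text{with equality for }\omega\ge\beta(l). \tag{8.1}$$
The right-hand side has mass exactly one between consecutive nodes. On $[0,\beta(l)]$ the density $\Lambda'$ increases, and both of its endpoint values stay between positive constants. Note also that $\beta(l)\asymp m^{p/(p+1)}$.

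The potential of $\Lambda$ is a mixture of Green functions of intervals:
$$H(z):=\int\log|1-z^2/\omega^2|\,d\Lambda(\omega)=2\int_0^l\log\Big|\frac{z+\sqrt{z^2-\beta(x)^2}}{\beta(x)}\Big|\,dx .$$
Therefore $H\ge0$ on $\mathbb R$ and $H=0$ on $[0,\beta(l)]$. For fixed $u>0$,
$$H(iu)=2\int_0^l\operatorname{arsinh}\big(u/\beta(x)\big)\,dx\to\sigma_0u. \tag{8.2}$$

Cut $(0,\infty)$ into $l$ *cells* of $\Lambda$-mass one, closed on the left. Their lengths are bounded below, and they are bounded above within $[0,\beta(l)]$. By (8.1), each cell contains a node, and every node $\omega_i\ge\beta(l)$ is the only node in its cell.

Put $\varepsilon=p/(4p+4)$. Call a cell *low* if its left endpoint is at most $m^\varepsilon$. Choose one node $w_j$ from each cell, taking it from the middle third if the cell is low. Set
$$W(y)=\prod_{j=1}^l(1-y/w_j^2).$$

**Lemma 8.1.** *Uniformly in large $n$ and in the choice of nodes, for $\omega\ge0$, $u\ge1$ and all $j$,*
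$$|W(\omega^2)|\le(2+\omega)^Ce^{H(\omega)},\qquad |W'(w_j^2)|\ge(2+w_j)^{-C},\qquad \big|\log W(-u^2)-H(iu)\big|\le C\log(2+u).$$

The proof is given in Section 10.

*Proof of Theorem 3.4.* Fix $\rho>0$. Let $t_n$ be the index with intrinsic time $m^{2p}\rho$, and let $r^{(n)}=r^{\nu_n}_{[\rho]}$. We show that $c_pt_n^{p+1}/m^p\to\sigma(\rho)$ in probability.

*Choice of nodes.* The middle third of a low cell at position $\omega$ contains at least $cm(1+\omega)^{-1-1/p}\ge cm^{3/4}$ nodes. Since $Z_i$ has a bounded density, $\mathbb P(|Y_i|\le x\delta)\le Cx$ for all $x>0$. By Hoeffding's inequality and union bounds, the following holds with probability tending to one:

- in each such middle third, half of the nodes have $|Y_i|\ge c\delta$;
- $|Y_i|\ge\delta m^{-2}$ for all $i\le m$.

Pass to a subsequence along which, almost surely, (6.2) holds and these events eventually occur for every rational $\sigma_0$.

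By (4.3), $\int_{y\ge c}(r^{(n)})^2d\nu_n$ is bounded. The middle third of a low cell has $\nu_n$-mass at least $c(1+\omega)^{-1-1/p}$. In the other cells, each node has mass at least $m^{-5}\ge\omega^{-5/\varepsilon}$. We can therefore choose the $w_j$ so that
$$|r^{(n)}(w_j^2)|\le(2+w_j)^C. \tag{8.3}$$

*If $l\le t_n$ infinitely often, then $\sigma(\rho)\ge\sigma_0$.* Remove from $W$ the factors belonging to its $j_0$ smallest zeros, and call the result $s$. This polynomial vanishes at $\omega_i^2$ for every node $\omega_i\ge\beta(l)$. Lemma 8.1 and $H=0$ on $[0,\beta(l)]$ give, for a large fixed $j_0$,
$$|s(y)|\le C(1+y)^{-N}\qquad\text{on the support of }\nu_n.$$
By Lemma 4.1(b), $r^{(n)}$ is orthogonal to $y\,(s(y)-s(z))/(y-z)$. Hence
$$s(z)\,Q_n(z)=\int\frac{y\,r^{(n)}(y)\,s(y)}{y-z}\,d\nu_n .$$
The right-hand side is bounded uniformly in $n$ and $z\le-1$. With Lemma 8.1 and (8.2), we obtain $|Q(-u^2)|\le Cu^Ce^{-\sigma_0u}$ in the limit. Lemma 5.3(c) gives the claim.

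*If $l\ge t_n$ infinitely often, then $\sigma(\rho)\le\sigma_0$.* The rational function $r^{(n)}(z)/(W(z)(1+z)^{j_0})$ vanishes at infinity, so it is the sum of its principal parts.

By (8.3) and Lemma 8.1, its residues at the points $w_j^2$ have a bounded absolute sum when $j_0$ is large. The principal part at $-1$ has bounded coefficients, since $|W|\ge1$ and $|r^{(n)}|\le e^{2\rho}$ on $|z+1|\le1/2$. Consequently
$$r^{(n)}(-u^2)\le Cu^{2j_0}W(-u^2),\qquad u\ge2.$$
In the limit, $r^\nu_{[\rho]}(-u^2)\le Cu^Ce^{\sigma_0u}$. Lemma 5.3(c) again gives the claim.

Since $\sigma_0$ is an arbitrary positive rational, $c_pt_n^{p+1}/m^p\to\sigma(\rho)$. Both sides increase with $\rho$, and $\sigma(\cdot)$ is a continuous bijection. So $c_pk^{p+1}/m^p\to\sigma$ implies $\rho_k/m^{2p}\to\rho(\sigma)$, and Theorem 3.3(a) applies. Likewise, $\rho_\tau/m^{2p}\to\rho(\sigma^\circ)$ gives the limit of $\tau$. ∎

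## 9 A numerical example

Take $p=1$ and $\mu=1/4$. This corresponds to recovering a function with a jump from its noisy antiderivative. In the variable $\omega$, we have $\eta_p=\omega^{-2}d\omega$ and $\gamma_\mu=\omega^2d\omega$.

Write $F_\sigma(\omega^2)=\int_{-\sigma}^\sigma\varphi(x)\cos(\omega x)\,dx$. Then $\varphi$ is even, lies in $H_0^1(-\sigma,\sigma)$ and has integral one. Condition (7.1) gives $\varphi''''+\varphi=0$, and these properties determine $\varphi$. With $v=\sqrt2\,\sigma$ and $\Theta=\sinh v-\sin v$, one finds
$$a:=-2\varphi''(\sigma)=\frac{\sqrt2(\cosh v+\cos v)}{\Theta},\qquad b:=-2\varphi'(\sigma)=\frac{\sinh v+\sin v}{\Theta},$$
$$a_0:=-2\varphi''(0)=\frac{2\sqrt2\cosh\frac v2\cos\frac v2}{\Theta},\qquad b_0:=2\varphi(0)=\frac{2\sqrt2\sinh\frac v2\sin\frac v2}{\Theta}.$$
Integration by parts gives the limiting CG filter
$$F_\sigma(\omega^2)=\frac{(1-b\omega^2)\cos\sigma\omega+a\,\omega\sin\sigma\omega}{1+\omega^4}.$$

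The function $(1-F_\sigma(\omega^2))/\omega^2$ is the Fourier transform of the even function $\psi$ that is supported in $[-\sigma,\sigma]$ and equals $(\sigma-a-x)/2-\varphi''(x)$ on $[0,\sigma]$. Plancherel's formula yields
$$\mathcal R^{\rm pred}(\sigma)=2\pi\int_0^\sigma(\varphi'^2+\psi'^2)\,dx=\frac\pi2(\sigma-a+2a_0),$$
$$\mathcal R^{\rm rec}(\sigma)=2\pi\int_0^\sigma(\varphi^2+\psi^2)\,dx=\frac\pi2\Big(2b_0-ab+\frac{(\sigma-a)^3+a^3}{3}\Big).$$
Subtracting $2\int(1-F_\sigma)\,d\eta_p=\pi(\sigma-a+a_0)$ from the first expression gives $J(F_\sigma)=\frac\pi2(a-\sigma)$.

The best possible residual filter for this signal is $(1+\omega^4)^{-1}$. Its risk is $\pi/(2\sqrt2)$ for both errors. The table shows limiting squared errors divided by this value, obtained by evaluating the closed formulas numerically.

| Method | Prediction | Reconstruction |
|---|---|---|
| CG, best iterate | 1.30 | 1.10 |
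| CG, discrepancy principle | 1.69 | 1.19 |
| Gradient flow, best time | 1.02 | 1.11 |
| Tikhonov, best parameter | 1.24 | 1.24 |

CG is clearly worse than gradient flow for prediction, and slightly better for reconstruction.

For $\lambda_i=1/i$ we have $c_1=2/\pi$. The discrepancy principle stops after about $1.56\sqrt m$ iterations. The best iterates are near $1.74\sqrt m$ for reconstruction and $1.82\sqrt m$ for prediction. In terms of error norms, the limiting relative efficiencies of the discrepancy principle are $0.96$ for reconstruction and $0.88$ for prediction. The simulations in [9, Section 8], for other operators, show the same ordering of the three indices and the same higher efficiency for reconstruction.

## 10 Remaining proofs

*Proof of Lemma 4.1.* (a) The zeros of $r_k$ and $r_{k+1}$ are positive and interlace. Hence $r_{k+1}/r_k$ decreases from $+\infty$ to $-\infty$ on each of the $k+1$ intervals into which the zeros of $r_k$ cut $\mathbb R$.

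The zeros of $r_t$ solve $r_{k+1}/r_k=-(1-\theta)/\theta$. There is one in each interval, and it moves left to the corresponding zero of $r_{k+1}$ as $\theta$ increases to one. Thus
$$r_t(z)=\prod_j\big(1-a_j(t)z\big),$$
with nondecreasing $a_j(t)\ge0$ and $\sum_ja_j(t)=\rho_t$. All statements follow from this product. For (4.1), exchange the factors one at a time.

(b) Both $r_k$ and $r_{k+1}$ are orthogonal to $\mathrm{Pol}_{k,0}$, and hence so is $r$. Writing $1-r=(1-r_k)+\theta(r_k-r_{k+1})$ gives
$$\Delta=\theta(1-\theta)\int(r_k-r_{k+1})^2d\nu\ge0 .$$
For any $z$, the polynomial $y\,(r(z)-r(y))/(y-z)$ vanishes at zero and has the same degree and leading coefficient as $1-r$. Its integral against $r\,d\nu$ therefore equals $\Delta$. This is (4.2).

(c) Take $z=y_1$ in the last argument and write $r=(1-y/y_1)s$. On $[0,y_1)$ we have $0\le s\le1$, and so $y\,r^2/(y_1-y)=r(s-r)\le r(1-r)$. Hence
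$$\Delta+\int_{y>y_1}r^2\,d\nu\le\Delta+\int_{y>y_1}\frac{y\,r^2}{y-y_1}\,d\nu=\int_{y<y_1}\frac{y\,r^2}{y_1-y}\,d\nu\le\int_{y<y_1}r(1-r)\,d\nu .$$
By (a), $r(1-r)\le\rho ye^{-\rho y}$ on $[0,y_1]$, and $r^2\le\rho ye^{-\rho y}$ on $[1/\rho,y_1]$. This gives (4.3). The same display gives $L\le\int(r\mathbf 1_{y<y_1}-e^{-y})\,d\nu$, which is the upper bound in (4.4). The lower bound follows from $\Delta\ge0$ and (a). ∎

*Proof of Lemma 8.1.* For real $z\ge0$, put $\phi(\omega)=\log|1-z^2/\omega^2|$. Then $\log|W(z^2)|-H(z)$ is the sum, over all cells, of $\phi(w_j)$ minus the $\Lambda$-average of $\phi$ on that cell.

Call a cell *exceptional* if it is adjacent to zero or meets $(z-1,z+1)$. There are boundedly many such cells. The function $\phi$ is monotone on either side of $z$. So the non-exceptional cells contribute in total at most the variation of $\phi$ on $[c,z-1]\cup[z+1,\infty)$, which is at most $C\log(2+z)$.

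On an exceptional cell, the average of $|\phi|$ is at most $C\log(2+z)$, because $\Lambda'$ is bounded and the cell has mass one. Also $\phi(w_j)\le C\log(2+z)$, since $w_j\ge c$. This proves the first bound.

For the second bound, take $z=w_j$ and use
$$|W'(w_j^2)|=w_j^{-2}\prod_{i\ne j}|1-w_j^2/w_i^2|.$$
Two chosen nodes are at distance at least $c$ if one of them lies in a low cell. Otherwise both exceed $m^\varepsilon$, and their distance is at least $c/m\ge c\,w_j^{-1/\varepsilon}$. So the exceptional terms with $i\neq j$ satisfy $\phi(w_i)\ge-C\log(2+w_j)$. The same comparison, together with $H\ge0$, proves the second bound.

For $z=iu$, the function $\phi$ is monotone on all of $(0,\infty)$. Only the cell adjacent to zero is then exceptional, and the third bound follows in the same way. ∎
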